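\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\mfs}[1]{\mathfrak{S}_{#1}}
\newcommand{\mfa}[1]{\mathfrak{A}_{#1}}
\newcommand{\im}[2]{\mathrm{Imm}^{#1}_{#2}}
\newcommand{\perm}{\mathrm{per}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defeq}{:=}

\begin{document}

\title[Permanental dominance for groups with small bases]
{Permanental dominance for permutation groups with small bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a subgroup $G$ of the symmetric group $\sn$ and a character $\chi$ of $G$,
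define a function on $n \times n$ matrices $A = (a_{i,j})$ by
\[
  \im G\chi(A) \defeq \sum_{w \in G} \chi(w)\, a_{1,w_1} \cdots a_{n,w_n}.
\]
Lieb conjectured [{\em J. Math.\ Mech.} {\bf 16} (1966) pp.\ 127--134] that
$\im G\chi(A)/\chi(e) \leq \perm(A)$ when $A$ is Hermitian positive semidefinite.
For totally nonnegative $A$ this follows from the stronger and obvious inequality
\[
  \sum_{w \in G} |a_{1,w_1} \cdots a_{n,w_n}| \leq \perm(A).
\]
We prove that the stronger inequality holds for all Hermitian positive semidefinite
matrices whenever $G$ is transitive and has a base of at most $n/6$ points.
This establishes Lieb's conjecture for all characters of every primitive group of
degree at least $42$ other than the alternating and symmetric groups, and more
generally of every transitive group having no $3$-cycle and no block of size
$2, \dotsc, 41$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

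A complex $n \times n$ matrix $A = (a_{i,j})$ is {\em Hermitian positive semidefinite}
if it is the Gram matrix of $n$ vectors, and is a {\em correlation matrix} if these
are unit vectors. A real matrix is {\em totally nonnegative} if none of its minors
is negative. For $I \subseteq [n] \defeq \{1,\dotsc,n\}$ let $A_I$ be the principal
submatrix indexed by $I$, and for $w = w_1 \cdots w_n \in \sn$ abbreviate
\[
  a_w \defeq a_{1,w_1} \cdots a_{n,w_n}.
\]
Each subgroup $G \subseteq \sn$ and character $\chi$ of $G$ determine a
{\em generalized matrix function}
\begin{equation}\label{eq:gmf}
  \im G\chi(A) \defeq \sum_{w \in G} \chi(w)\, a_w .
\end{equation}
For $G = \sn$ these are the character immanants, which include the determinant and
the permanent. Let $e$ be the identity of $G$. Schur~\cite{Schur} showed that for
Hermitian positive semidefinite $A$, the ratio $\im G\chi(A)/\chi(e)$ is real and is
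at least $\det(A)$. The corresponding upper bound is Lieb's
{\em permanental dominance conjecture}~\cite{Lieb}. (See \cite{Wanless} for a survey.)

\begin{conj}\label{c:lieb}
For each subgroup $G \subseteq \sn$, each character $\chi$ of $G$, and each
$n \times n$ Hermitian positive semidefinite matrix $A$, we have
\begin{equation}\label{eq:lieb}
  \frac{\im G\chi(A)}{\chi(e)} \leq \perm(A).
\end{equation}
\end{conj}

Most work on the conjecture concerns $G = \sn$. Heyfron~\cite{Heyfron} placed the
normalized hook immanants in a chain whose top element is the permanent.
Pate~\cite{Pate} proved (\ref{eq:lieb}) for large families of irreducible characters,
including all those with $n \leq 13$, and Li~\cite{Li} has reached $n \leq 15$.
Less is known about other groups. Zeng~\cite{Zeng} treats all subgroups of $\mfs 4$.
For the trivial character of a wreath product $\mfs k \wr \mfs m$, inequality
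(\ref{eq:lieb}) is a conjecture of Marcus. Lieb~\cite{Lieb} proved it for $m = 2$,
and Tubbenhauer~\cite{Tub} treats further special cases.

Inequalities of this kind often hold for both of our classes of matrices, and they
have usually passed from the positive semidefinite class to the totally nonnegative
one. A recent instance is Skandera's theorem~\cite{Skan} that Heyfron's chain holds
for totally nonnegative matrices. We will go in the other direction. Since
$|\chi(w)| \leq \chi(e)$, inequality (\ref{eq:lieb}) follows from
\begin{equation}\label{eq:abs}
  \sum_{w \in G} |a_w| \leq \perm(A),
\end{equation}
which is obvious when $A$ is totally nonnegative. When $A$ is Hermitian positive
semidefinite, the permanent involves much cancellation and (\ref{eq:abs}) can fail.
Call $G$ {\em absolutely dominated} if (\ref{eq:abs}) holds for every $n \times n$
Hermitian positive semidefinite matrix.

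Two earlier results supply examples. Grone and Pierce~\cite{GP} showed that
correlation matrices satisfy $\perm(A) \geq \frac1n \sum_{i,j} |a_{i,j}|^2$. By the
arithmetic--geometric mean inequality, regular permutation groups are therefore
absolutely dominated. More recently, Zhang~\cite{Zhang} proved Chollet's conjecture,
in the following form.

\begin{thm}\label{t:zhang}
For $A$ an $n \times n$ Hermitian positive semidefinite matrix we have
$\sum_{w \in \sn} |a_w|^2 \leq \perm(A)^2$.
\end{thm}

\noindent
It follows that the diagonal copy of $\mfs m$ in $\mfs m \times \mfs m \subseteq \mfs{2m}$
is absolutely dominated.

We will prove that a transitive group of degree $n$ is absolutely dominated whenever
some set of at most $n/6$ points has trivial pointwise stabilizer. For transitive
groups having no block of size $2, \dotsc, 41$, this decides the question completely:
such a group is absolutely dominated if and only if it contains no $3$-cycle.
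In particular, Conjecture~\ref{c:lieb} holds for all primitive groups of degree at
least $42$ other than $\sn$ and the alternating group $\mfa n$. We do not prove the
whole conjecture. The irreducible character immanants of $\sn$ and the conjecture of
Marcus lie outside the reach of our method.

In Section~\ref{s:bases} we use bases of permutation groups to bound the left-hand
side of (\ref{eq:abs}) from above. In Sections~\ref{s:gauss} -- \ref{s:match} we use
Gaussian integrals and random matchings to bound the permanent from below.
We combine these bounds to prove our main theorem in Section~\ref{s:main}.

\section{Bases of permutation groups}\label{s:bases}

A {\em base} of $G \subseteq \sn$ is a set $B \subseteq [n]$ whose pointwise stabilizer
in $G$ is trivial. Equivalently, each $w \in G$ is determined by its restriction to $B$.
Let $b(G)$ be the least cardinality of a base. For example, a nontrivial regular
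group has $b(G) = 1$, the group $\mathrm{PGL}_2(q)$ acting on the $q+1$ points of the
projective line has $b(G) = 3$, and $b(\sn) = n-1$.

Small bases give the following inequality, a special case of Finner's generalization
of H\"older's inequality~\cite{Finner}. (See \cite{CLL} for a related bound with $G = \sn$.)

\begin{prop}\label{p:holder}
Let $G \subseteq \sn$ be transitive, with $1 \leq b(G) \leq n/6$. Then for each
$n \times n$ matrix $(y_{i,j})$ with nonnegative entries we have
\[
  \sum_{w \in G} y_{1,w_1} \cdots y_{n,w_n}
  \leq \prod_{i=1}^n \Big( \sum_{j=1}^n y_{i,j}^6 \Big)^{1/6}.
\]
\end{prop}
\begin{proof}
Let $B$ be a base of cardinality $b(G)$, and put $r = n/|B| \geq 6$. Each translate
$v(B)$, $v \in G$, is a base. By transitivity, each point belongs to $v(B)$ for exactly
$|G|/r$ elements $v$. Thus H\"older's inequality gives
\[
  \sum_{w \in G} \prod_{i=1}^n y_{i,w_i}
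  = \sum_{w \in G} \prod_{v \in G} \Big( \prod_{i \in v(B)} y_{i,w_i}^r \Big)^{1/|G|}
  \leq \prod_{v \in G} \Big( \sum_{w \in G} \prod_{i \in v(B)} y_{i,w_i}^r \Big)^{1/|G|}.
\]
Distinct elements $w$ have distinct restrictions to $v(B)$, so the last inner sum is at
most $\prod_{i \in v(B)} \sum_j y_{i,j}^r$. The right-hand side is therefore at most
$\prod_i (\sum_j y_{i,j}^r)^{1/r}$. Now use the fact that the $\ell^r$-norm is at most
the $\ell^6$-norm.
\end{proof}

A {\em block} of a transitive group $G$ is a nonempty set $\Delta \subseteq [n]$ whose
translates under $G$ are pairwise equal or disjoint. We count $[n]$ itself as a block.
The group is {\em primitive} if it has no blocks other than $[n]$ and the singletons.
Let $G^\Delta$ be the permutation group induced on $\Delta$ by the stabilizer of $\Delta$.
If $\Delta$ is minimal among blocks having more than one point, then $G^\Delta$ is
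primitive. (See \cite{DM} for these notions.)

\begin{obs}\label{o:block}
If $\Delta$ is a block of a transitive group $G \subseteq \sn$ and $|\Delta| \geq 2$,
then $b(G)/n \leq b(G^\Delta)/|\Delta|$.
\end{obs}
\begin{proof}
In each translate of $\Delta$, choose a smallest base of the induced group. These bases
are nonempty. An element fixing all of the chosen points therefore stabilizes each
translate, and then acts trivially on it.
\end{proof}

A primitive group $G$ is called {\em large base} if we have
$\mfa m^r \subseteq G \subseteq \mfs m \wr \mfs r$, where $\mfs m$ acts on the $k$-element
subsets of $[m]$ for some $1 \leq k \leq m/2$, and the wreath product acts on $r$-tuples
of these subsets. Using the classification of finite simple groups, Moscatiello and
Roney-Dougal~\cite{MRD} proved the following.

\begin{thm}\label{t:mrd}
Let $G \subseteq \sn$ be primitive and not large base. Then either $G$ is the Mathieu
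group $M_{24}$ with $n = 24$, or we have $b(G) \leq \lceil \log_2 n \rceil + 1$.
\end{thm}

\begin{cor}\label{c:prim}
If $G \subseteq \sn$ is primitive, $G \not\supseteq \mfa n$, and $n \geq 42$,
then $b(G) \leq n/6$.
\end{cor}
\begin{proof}
Since $\lceil \log_2 n \rceil + 1 \leq n/6$ for $n \geq 42$, we may assume $G$ to be
large base. Write $N = \binom mk$, so that $n = N^r$.

Suppose that $r \geq 2$, and let $\delta_1, \dotsc, \delta_N$ be the $k$-element subsets.
The tuples $(\delta_i, \dotsc, \delta_i)$ for $i < N$, together with the $r - 1$ tuples
obtained from $(\delta_1, \dotsc, \delta_1)$ by changing one of the first $r - 1$
components to $\delta_2$, form a base. Thus $b(G) \leq N + r - 2$. For $r = 2$ we have
$N \geq 7$ and $b(G) \leq N \leq n/6$. For $r \geq 3$ we have
$b(G) \leq n^{1/3} + \log_2 n - 2$, which is at most $n/6$ for $n \geq 42$.

Now suppose that $r = 1$, so that $k \geq 2$. If $k = 2$, then $m \geq 10$. Choose two
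disjoint paths, each having at least two edges, which together cover $m - 1$ elements
of $[m]$. Their $m - 3$ edges form a base, and $m - 3 \leq \frac16 \binom m2$.
If $k \geq 3$, then $m \geq 8$. Each element of $[m]$ is the intersection of two cyclic
intervals of length $k$. Thus the $m$ such intervals form a base, and
$m \leq \frac16 \binom m3 \leq n/6$.
\end{proof}

The same bound holds for many imprimitive groups.

\begin{prop}\label{p:trans}
Let $G \subseteq \sn$ be transitive, $n \geq 2$. If $G$ contains no $3$-cycle and has no
block of size $2, \dotsc, 41$, then $b(G) \leq n/6$.
\end{prop}
\begin{proof}
Let $\Delta$ be minimal among blocks having more than one point, and let
$k = |\Delta| \geq 42$. By Observation~\ref{o:block} and Corollary~\ref{c:prim}, we may
assume that $G^\Delta$ contains the alternating group on $\Delta$. Let $K$ be the kernel
of the action of $G$ on the translates of $\Delta$, and let $T$ consist of one point from
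each translate. The pointwise stabilizer of $T$ lies in $K$. If $K$ is trivial, then $T$
is a base of cardinality $n/k$.

Otherwise $K$ induces a nontrivial normal subgroup of $\mfa k$ or $\mfs k$ on each
translate, and its commutator subgroup $K'$ induces $\mfa k$ on each translate.
A subdirect product of nonabelian simple groups is a direct product of diagonal
subgroups~\cite[p.\,328]{Scott}. Thus the translates fall into classes, and $K'$ is a
direct product of copies of $\mfa k$, one for each class, acting faithfully on every
translate in that class and trivially elsewhere. The group $G$ permutes these factors
transitively, so all classes have the same cardinality $t$. Since $G$ contains no
$3$-cycle, we have $t \geq 2$.

Call two points equivalent if they have the same stabilizer in $K'$. Because $k \neq 6$,
all transitive actions of $\mfa k$ on $k$ points are isomorphic. Thus an equivalence class
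of points consists of one point from each translate in a single class of translates.
These sets are blocks of $G$ of size $t$, and therefore $t \geq 42$.

Let $B$ be the union of $T$ and one whole translate from each class. An element fixing
$B$ pointwise stabilizes each translate of $\Delta$, and also each of our blocks of size
$t$, since $B$ meets all of them. Every singleton is the intersection of two such sets.
Thus $B$ is a base, and $|B| \leq n/k + n/t \leq n/21$.
\end{proof}

\section{Two-colorings and Gaussian integrals}\label{s:gauss}

Our lower bound for the permanent begins with Lieb's inequality~\cite{Lieb}.

\begin{thm}\label{t:liebblock}
For $A$ an $n \times n$ Hermitian positive semidefinite matrix and $I \subseteq [n]$,
we have $\perm(A) \geq \perm(A_I)\, \perm(A_{[n] \ssm I})$.
\end{thm}

In this section and the next, fix an $n \times n$ correlation matrix $A$ and write
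\[
  c_{i,j} \defeq |a_{i,j}|^2 \leq 1.
\]
For $S \subseteq [n]$, average over all ways of giving each element of $S$ one of two
colors to define
\begin{equation}\label{eq:Z}
  Z(S) \defeq 2^{-|S|} \sum_{I \subseteq S} \perm(A_I)\, \perm(A_{S \ssm I}).
\end{equation}
Thus $Z(\emptyset) = 1$, and Theorem~\ref{t:liebblock} gives
\begin{equation}\label{eq:Zper}
  1 \leq Z(S) \leq \perm(A_S).
\end{equation}

Let $(L_1, \dotsc, L_n)$ be a centered, circularly symmetric complex Gaussian vector with
$\E[L_i \overline{L_j}] = a_{i,j}$. Wick's formula states that
$\E \prod_{i \in I} |L_i|^2 = \perm(A_I)$. (See, e.g., \cite[Lem.\,2.1]{Zhang}.)
Let $(L'_1, \dotsc, L'_n)$ be an independent copy of this vector, and put
\[
  W_i \defeq (L_i, L'_i) \in \mathbb C^2, \qquad \psi_i \defeq \tfrac12 \|W_i\|^2.
\]
Expanding the product, we find that
\begin{equation}\label{eq:Zgauss}
  Z(S) = \E \prod_{i \in S} \psi_i .
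\end{equation}

Zhang~\cite[Lem.\,3.1]{Zhang} makes use of the subharmonicity of $\log |L_i|^2$.
The advantage of a second color is that $\log \psi_i$ is strictly subharmonic, with
Laplacian proportional to $1/\psi_i$. Multiplying by this Laplacian deletes the factor
$\psi_i$ from (\ref{eq:Zgauss}), and we obtain a recursive inequality. The parameter $q$
below comes from completing a square, as in the usual proof of the Cram\'er--Rao bound.

\begin{lem}\label{l:rec}
For $j \in S \subseteq [n]$ and each real number $q \geq 0$, we have
\begin{equation}\label{eq:rec}
  Z(S) \geq (1 - q^2)\, Z(S \ssm \{j\})
  + \frac{(1+q)^2}{4} \sum_{i \in S \ssm \{j\}} c_{i,j}\, Z(S \ssm \{i,j\}).
\end{equation}
\end{lem}
\begin{proof}
Write $\zeta = (\zeta_1, \zeta_2) = W_j$, a standard complex Gaussian vector in
$\mathbb C^2$. For $i \neq j$ we have $W_i = a_{i,j} \zeta + V_i$, where the family
$(V_i)_{i \neq j}$ is independent of $\zeta$. Regard
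\[
  F \defeq \prod_{i \in S \ssm \{j\}} \psi_i
\]
as a polynomial in $\zeta$, $\bar\zeta$ whose coefficients depend on the $V_i$, and let
$\partial_r = \partial/\partial \zeta_r$ and $\bar\partial_r = \partial/\partial \bar\zeta_r$
for $r = 1, 2$. Gaussian integration by parts gives
$\E[\zeta_r H] = \E[\bar\partial_r H]$ and $\E[\bar\zeta_r H] = \E[\partial_r H]$
for every such polynomial $H$. Therefore we have
\begin{equation}\label{eq:ibp}
  \E \sum_r \bar\partial_r \partial_r F
  = \E \sum_r \zeta_r \partial_r F
  = \E \big[ (\|\zeta\|^2 - 2) F \big]
  = 2 \big( Z(S) - Z(S \ssm \{j\}) \big).
\end{equation}

Almost surely $F > 0$. Wherever this is so, we have
\[
  \sum_r \bar\partial_r \partial_r F
  = F \sum_{i \in S \ssm \{j\}} \sum_r \bar\partial_r \partial_r \log \psi_i
  + F \sum_r |\partial_r \log F|^2 .
\]
Writing $W_i = (W_{i,1}, W_{i,2})$, we compute
\[
  \sum_r \bar\partial_r \partial_r \log \psi_i
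  = c_{i,j} \sum_{r=1}^2 \bigg( \frac{1}{\|W_i\|^2} - \frac{|W_{i,r}|^2}{\|W_i\|^4} \bigg)
  = \frac{c_{i,j}}{2 \psi_i}.
\]
For real $\lambda$, expanding $|\partial_r \log F - \lambda \bar\zeta_r|^2 \geq 0$ gives
\[
  F\, |\partial_r \log F|^2
  \geq 2 \lambda\, \mathrm{Re}(\zeta_r \partial_r F) - \lambda^2 |\zeta_r|^2 F.
\]
Thus we have the almost sure inequality of polynomials
\[
  \sum_r \bar\partial_r \partial_r F
  \geq \frac12 \sum_{i \in S \ssm \{j\}} c_{i,j} \frac{F}{\psi_i}
  + 2 \lambda\, \mathrm{Re} \sum_r \zeta_r \partial_r F - \lambda^2 \|\zeta\|^2 F.
\]
Take expectations, apply (\ref{eq:Zgauss}) and (\ref{eq:ibp}), divide by $2$, and
rearrange to obtain
\[
  (1 - \lambda)^2 Z(S) \geq (1 - 2\lambda)\, Z(S \ssm \{j\})
  + \frac14 \sum_{i \in S \ssm \{j\}} c_{i,j}\, Z(S \ssm \{i,j\}).
\]
The choice $\lambda = q/(1+q)$ now gives (\ref{eq:rec}).
\end{proof}

For example, let $A$ be the $2 \times 2$ matrix of ones. Then $Z([2]) = 3/2$, and the
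choice $q = 1/3$ in (\ref{eq:rec}) gives $Z([2]) \geq 4/3$.

When $q = 0$, the right-hand side of (\ref{eq:rec}) is the standard recurrence for a
weighted count of matchings. By (\ref{eq:Zper}) and induction on $|S|$, we have the
following.

\begin{cor}\label{c:match}
Each $n \times n$ correlation matrix $A$ satisfies
\[
  \perm(A) \geq \sum_M \prod_{\{i,j\} \in M} \frac{|a_{i,j}|^2}{4},
\]
where the sum is over all sets $M$ of pairwise disjoint $2$-element subsets of $[n]$.
\end{cor}

\section{Random matchings and a lower bound for the permanent}\label{s:match}

To compare Lemma~\ref{l:rec} with Proposition~\ref{p:holder}, we rescale the matrix
$(|a_{i,j}|^6)$ to be doubly stochastic, in the manner of Sinkhorn~\cite{Sinkhorn}.

\begin{obs}\label{o:scale}
There are positive numbers $u_1, \dotsc, u_n$ for which the symmetric matrix with entries
\begin{equation}\label{eq:P}
  p_{i,j} \defeq u_i u_j\, |a_{i,j}|^6
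\end{equation}
has all row sums equal to $1$.
\end{obs}
\begin{proof}
On the open positive orthant, the function
$\frac12 \sum_{i,j} u_i u_j |a_{i,j}|^6 - \sum_i \log u_i$
is at least $\sum_i (\frac12 u_i^2 - \log u_i)$, and so attains a minimum.
The vanishing of its gradient there is the desired condition.
\end{proof}

Fix such numbers, and write $d_i \defeq p_{i,i} = u_i^2 \in (0,1]$. Call $\{i,j\}$ an
{\em edge} if $i \neq j$ and $a_{i,j} \neq 0$. We will apply Lemma~\ref{l:rec} along a
random sequence of deletions. Visiting indices in a random order is a device familiar
from Radhakrishnan's proof of Br\'egman's upper bound for permanents~\cite{Rad}.

\begin{alg}\label{a:greedy}
Given the numbers $p_{i,j}$, do
\begin{enumerate}
\item Choose a total order on $[n]$ uniformly at random.
\item Let each $j \in [n]$ nominate at most one other element, choosing $i$ with
  probability $p_{i,j}/2$, independently of the order and of all other nominations.
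\item Set $S = [n]$ and visit the elements of $[n]$ in order. If the visited element $j$
  belongs to $S$, delete $j$ from $S$, and also delete its nominee if it has one in $S$.
  Otherwise do nothing.
\end{enumerate}
\end{alg}

For each edge $\{i,j\}$, let $\alpha_{i,j}$ be the probability that $i$ and $j$ both
belong to $S$ just before the earlier of the two is visited, and define
\begin{equation}\label{eq:h}
  h_{i,j} \defeq \frac{p_{i,j}}{2} \Big( 1 + \log \frac{c_{i,j}}{2 p_{i,j}} \Big).
\end{equation}
All logarithms in this section are natural. Since $p_{i,j} \leq c_{i,j}$, we have
$h_{i,j} > 0$.

\begin{lem}\label{l:greedy}
We have $\log Z([n]) \geq \sum \alpha_{i,j} h_{i,j}$, where the sum is over all edges.
Furthermore, each edge satisfies
\begin{equation}\label{eq:alpha}
  \alpha_{i,j} \geq \frac13 \Big( 2 + \frac{d_i + d_j}{2} + p_{i,j} \Big).
\end{equation}
\end{lem}
\begin{proof}
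Condition on the order and on the nominations of all elements preceding $j$. These data
determine the set $S$ just before $j$ is visited. Suppose that $j \in S$. Let $i$ vary over
the elements of $S$ for which $\{i,j\}$ is an edge, and put $q_i = p_{i,j}/2$ and
$q = \sum_i q_i \leq 1/2$. After the visit, $S$ is replaced by a random set $S'$, which
equals $S \ssm \{i,j\}$ with probability $q_i$ and $S \ssm \{j\}$ with probability $1 - q$.

With this value of $q$, inequality (\ref{eq:rec}) reads
\[
  Z(S) \geq (1 - q) \cdot (1+q)\, Z(S \ssm \{j\})
  + \sum_i q_i \cdot \frac{(1+q)^2 c_{i,j}}{4 q_i}\, Z(S \ssm \{i,j\}).
\]
By the concavity of the logarithm and the inequality $(1+q) \log(1+q) \geq q$, we have
\begin{align*}
  \log Z(S) - \E \log Z(S')
  &\geq (1+q) \log(1+q) + \sum_i q_i \log \frac{c_{i,j}}{4 q_i} \\
  &\geq \sum_i h_{i,j}.
\end{align*}
Now sum over the $n$ visits and take expectations. The left-hand sides telescope to
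$\log Z([n])$, since the final set is empty. A visited element never remains in $S$.
Thus an edge contributes to the right-hand sides exactly when both of its ends belong to
$S$ at the earlier of their two visits. This proves the first assertion.

If $i$ or $j$ is missing from $S$ at that time, then some third element $l$ precedes both
and nominates one of them. A given $l$ precedes both with probability $1/3$. Therefore
\[
  1 - \alpha_{i,j} \leq \frac13 \sum_{l \neq i,j} \frac{p_{i,l} + p_{j,l}}{2}
  = \frac{2 - d_i - d_j - 2 p_{i,j}}{6},
\]
which is (\ref{eq:alpha}).
\end{proof}

\begin{thm}\label{t:lower}
Let $A$ be an $n \times n$ correlation matrix, and let $u_1, \dotsc, u_n$ be as in
Observation~\ref{o:scale}. Then we have
\[
  \perm(A) \geq (u_1 \cdots u_n)^{-1/3}.
\]
\end{thm}
\begin{proof}
By (\ref{eq:Zper}) it suffices to show that
$\log Z([n]) \geq -\frac16 \sum_i \log d_i$. Since $\sum_{j \neq i} p_{i,j} = 1 - d_i$,
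and since $d_i < 1$ precisely when $i$ belongs to an edge, we have
\[
  -\sum_i \log d_i
  = \sum_{\text{edges } \{i,j\}} p_{i,j}
  \Big( \frac{-\log d_i}{1 - d_i} + \frac{-\log d_j}{1 - d_j} \Big).
\]
For $0 < d < 1$, the inequality $-\log d \leq (1-d)/\sqrt d$ gives
\[
  \frac{-\log d}{1 - d} = -\log d + \frac{-d \log d}{1-d} \leq -\log d + \sqrt d.
\]

Fix an edge $\{i,j\}$ and abbreviate
\[
  p = p_{i,j}, \qquad c = c_{i,j}, \qquad s = \frac{d_i + d_j}{2}, \qquad
  \ell = -\frac12 \log(d_i d_j), \qquad t = s + p.
\]
We have $t \leq 1$, because $d_i + p \leq 1$ and $d_j + p \leq 1$. We also have
$\sqrt{d_i} + \sqrt{d_j} \leq 2 \sqrt s$. By Lemma~\ref{l:greedy} it is therefore enough to
show that $\frac13 (2+t)\, h_{i,j} \geq \frac16\, p\, (2\ell + 2\sqrt s)$, that is,
\begin{equation}\label{eq:scalar}
  (2 + t) \Big( 1 + \log \frac{c}{2p} \Big) \geq 2 \ell + 2 \sqrt s.
\end{equation}

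By (\ref{eq:P}) we have $p = c^3 e^{-\ell}$, so that $\log(c/p) = \ell - 2 \log c$.
The left-hand side of (\ref{eq:scalar}) is thus equal to
\[
  2 \ell + 2(1 - \log 2) + (4 - t) \log \frac1c + t \Big( 1 + \log \frac{1}{2p} \Big).
\]
The second term exceeds $1/2$, and the third is nonnegative. Since
$\log \frac1{2p} \geq 1 - 2p$, the fourth is at least
\[
  2t(1 - p) = 2s + 2p(1 - t) \geq 2s.
\]
Now (\ref{eq:scalar}) follows from $\frac12 + 2s \geq 2 \sqrt s$.
\end{proof}

For example, when $n = 2$ and $|a_{1,2}|^2 = c$, we have $u_1 = u_2 = (1 + c^3)^{-1/2}$,
and the theorem states that $1 + c \geq (1 + c^3)^{1/3}$.

\section{Main result and open problems}\label{s:main}

The bounds in Proposition~\ref{p:holder} and Theorem~\ref{t:lower} fit together exactly.

\begin{thm}\label{t:main}
Let $G \subseteq \sn$ be transitive, with $b(G) \leq n/6$. Then for each character $\chi$
of $G$ and each $n \times n$ Hermitian positive semidefinite matrix $A$, we have
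\[
  \frac{\im G\chi(A)}{\chi(e)} \leq \sum_{w \in G} |a_{1,w_1} \cdots a_{n,w_n}| \leq \perm(A).
\]
\end{thm}
\begin{proof}
The first inequality follows from $|\chi(w)| \leq \chi(e)$. For the second we may assume
that $n \geq 2$, so that $b(G) \geq 1$. If a diagonal entry of $A$ is zero, then so is its
row, and both sides vanish. Otherwise, replacing $a_{i,j}$ by
$a_{i,j}/\sqrt{a_{i,i} a_{j,j}}$ divides both sides by $a_{1,1} \cdots a_{n,n}$. Thus we may
assume $A$ to be a correlation matrix.

Define $u_i$ and $p_{i,j}$ as in Observation~\ref{o:scale}, and apply
Proposition~\ref{p:holder} to the numbers $y_{i,j} = p_{i,j}^{1/6}$. For each $w \in G$ we have
$y_{1,w_1} \cdots y_{n,w_n} = (u_1 \cdots u_n)^{1/3} |a_w|$, and for each $i$ we have
$\sum_j y_{i,j}^6 = 1$. Therefore
\[
  \sum_{w \in G} |a_w| \leq (u_1 \cdots u_n)^{-1/3}.
\]
By Theorem~\ref{t:lower}, this is at most $\perm(A)$.
\end{proof}

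The proof uses neither Theorem~\ref{t:zhang} nor the classification of finite simple groups.
The theorem applies, for instance, to $\mathrm{PGL}_2(q)$ on the projective line for
$q \geq 17$. By Observation~\ref{o:block}, it also applies to $C_k \wr \mfs m$ for all
$k \geq 6$ and all $m$, where $C_k$ is generated by a $k$-cycle.

Some hypothesis on $G$ is needed. Let $\omega = e^{2\pi i/3}$, and let $A$ be the Gram
matrix of the four unit vectors
\begin{equation}\label{eq:tetra}
  (1,0), \qquad \tfrac{1}{\sqrt3} (1, \sqrt2\, \omega^k) \quad (k = 0, 1, 2).
\end{equation}
Each off-diagonal entry has modulus $3^{-1/2}$. The product of the four corresponding linear
forms is $3^{-3/2}(z_1^4 + 2\sqrt2\, z_1 z_2^3)$, so Wick's formula gives
$\perm(A) = (4! + 8 \cdot 3!)/27 = 8/3$. On the other hand,
\begin{equation}\label{eq:A4}
  \sum_{w \in \mfa 4} |a_w| = 1 + \frac{8}{3\sqrt3} + \frac13 > \frac83 .
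\end{equation}
Thus $\mfa 4$ is not absolutely dominated. For groups without small blocks, this is the
only obstruction.

\begin{cor}\label{c:iff}
Let $G \subseteq \sn$ be transitive, with no block of size $2, \dotsc, 41$. Then $G$ is
absolutely dominated if and only if it contains no $3$-cycle. In particular, a primitive
group of degree $n \geq 42$ is absolutely dominated if and only if it is neither $\mfa n$
nor $\sn$.
\end{cor}
\begin{proof}
We may assume that $n \geq 2$. If $G$ contains no $3$-cycle, apply
Proposition~\ref{p:trans} and Theorem~\ref{t:main}. Otherwise, the $3$-cycles in $G$ generate
a normal subgroup which is the direct product of the alternating groups on its orbits.
These orbits are blocks, and so have at least $42$ points each. Thus $G$ contains the
alternating group on some four points. Placing the Gram matrix of (\ref{eq:tetra}) on these
points and an identity matrix on the others, we see from (\ref{eq:A4}) that (\ref{eq:abs})
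fails. If $G$ is primitive, then the normal subgroup has a single orbit and equals $\mfa n$.
\end{proof}

Intransitive groups may be treated one orbit at a time.

\begin{obs}\label{o:orbits}
If the group induced by $G$ on each of its orbits is absolutely dominated, then so is $G$.
\end{obs}
\begin{proof}
The group $G$ lies in the direct product of the induced groups. Thus we have
$\sum_{w \in G} |a_w| \leq \prod_O \perm(A_O)$, where $O$ varies over the orbits.
Now apply Theorem~\ref{t:liebblock}.
\end{proof}

\begin{cor}\label{c:families}
A group $G \subseteq \sn$ is absolutely dominated, and hence satisfies
Conjecture~\ref{c:lieb}, in each of the following cases.
\begin{enumerate}
\item The order of $G$ is relatively prime to $30$.
\item The group $G$ is simple, moves more than $205$ points, and is not the alternating
  group on the points which it moves.
\end{enumerate}
\end{cor}
\begin{proof}
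(1) By Observation~\ref{o:orbits} we may assume $G$ to be transitive, with $n \geq 2$.
By Observation~\ref{o:block} it suffices to show that a primitive group $H$ of degree
$k \geq 2$ and of order prime to $30$ satisfies $b(H) \leq k/6$. For $k \geq 42$ this is
Corollary~\ref{c:prim}. For smaller $k$, the degree is a prime and $k \geq 7$. Since $H$ has
odd order, it is not doubly transitive. By Burnside's theorem~\cite[\S 3.5]{DM}, it is
a subgroup of $\mathrm{AGL}_1(k)$. Thus $b(H) \leq 2$, which suffices for $k \geq 13$.
For $k = 7, 11$, the order of $H$ is prime to $k - 1$, so $H$ is regular and $b(H) = 1$.

(2) Suppose first that $G$ has two orbits on which it acts nontrivially. Let $I$ be one of
them and put $J = [n] \ssm I$. Then $G$ acts faithfully on both $I$ and $J$. By the
Cauchy--Schwarz inequality and Theorems~\ref{t:zhang} and~\ref{t:liebblock}, we have
\begin{align*}
  \sum_{w \in G} |a_w|
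  &\leq \Big( \sum_{w \in G} \prod_{i \in I} |a_{i,w_i}|^2 \Big)^{1/2}
        \Big( \sum_{w \in G} \prod_{i \in J} |a_{i,w_i}|^2 \Big)^{1/2} \\
  &\leq \perm(A_I)\, \perm(A_J) \leq \perm(A).
\end{align*}
Otherwise, by Observation~\ref{o:orbits}, we may assume $G$ to be transitive with
$n \geq 206$. Choose a maximal block other than $[n]$, say of size $k$. Then $G$ acts
faithfully and primitively on its $m = n/k$ translates. A base for this action gives a base
of $G$, by choosing one point from each translate in it. In particular $b(G) \leq m$, which
suffices if $k \geq 6$. If $k \leq 5$, then $m \geq 42$, and Corollary~\ref{c:prim} applies
unless $G$ acts on the translates as $\mfa m$. In that case the stabilizer of a point has
index $k \leq 5$ in $\mfa{m-1}$. This forces $k = 1$ and $G = \mfa n$, which we have excluded.
\end{proof}

These results also bear on the character immanants considered in \cite{Skan}. Let $\theta$
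be the $\sn$-character induced from a character $\chi$ of an absolutely dominated group $G$.
Then $\im{\sn}{\theta}(A)/\theta(e)$ is the average of $\im G\chi/\chi(e)$ over the $n!$
matrices obtained by simultaneously permuting the rows and columns of $A$. It is therefore
at most $\perm(A)$.

Furthermore, each row of the matrix $(a_{vw^{-1}})_{v,w \in G}$ has absolute sum
$\sum_{w \in G} |a_w|$. Thus when $G$ is absolutely dominated, no eigenvalue of this matrix
exceeds $\perm(A)$. For $G = \sn$, the corresponding statement is the permanent-on-top
conjecture of Soules, which Shchesnovich~\cite{Shch} disproved.

We close with some questions. Since $b(\mfa 4) = 2$, inequality (\ref{eq:A4}) shows that the
number $6$ in Theorem~\ref{t:main} cannot be lowered to $2$.

\begin{prob}
Find the infimum of the numbers $r$ for which every transitive group $G \subseteq \sn$ with
$b(G) \leq n/r$ is absolutely dominated.
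\end{prob}

Corollary~\ref{c:iff} leaves finitely many primitive groups undecided.

\begin{prob}
Decide if every primitive group of degree $n \leq 41$ which does not contain $\mfa n$ is
absolutely dominated.
\end{prob}

By Corollary~\ref{c:iff}, a transitive counterexample to Conjecture~\ref{c:lieb} must contain
a $3$-cycle or have a block of size $2, \dotsc, 41$. The hyperoctahedral groups are a natural
test case with small blocks. An affirmative answer to the next problem would imply the
conjecture of Marcus for $2 \times 2$ blocks.

\begin{prob}
Decide if $\mfs 2 \wr \mfs m \subseteq \mfs{2m}$ is absolutely dominated for all $m$.
\end{prob}

Finally, the Gram matrix of three coplanar real unit vectors at mutual angles of $2\pi/3$ has
permanent $3/2$. Thus the constant $1/4$ in Corollary~\ref{c:match} cannot be raised beyond $2/3$.

\begin{prob}
Find the best constant in Corollary~\ref{c:match}.
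\end{prob}

\end{document}
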